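\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hscale=0.72,vscale=0.78,centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\T}{\mathbb T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\MR}{\mathrm{M}\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\IF}{\mathrm{IF}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

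\title[The motivic measure without weak factorization]{The motivic measure on a Berkovich space\\ without weak factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of de Fernex and Lau that the motivic measure on the valuation space of a variety, and the integral attached to it, do not depend on the resolution used to compute them. The weak factorization theorem and the case analysis of a smooth blow-up are replaced by a count of orbits for one action of the multiplicative group.
\end{abstract}

\maketitle

\section{Introduction}

Kontsevich's motivic integration \cite{Kon95}, extended to singular varieties by Denef and Loeser \cite{DL99}, takes place on spaces of arcs. De Fernex and Lau \cite{dFL21} constructed a counterpart on Berkovich spaces. Their measure is given by an explicit formula on each log resolution, and the theory rests on the theorem that different resolutions give the same answer. They prove this by joining two resolutions through the weak factorization theorem \cite{AKMW02,Wlo03} and then computing, stratum by stratum, the effect of one smooth blow-up. The change-of-variables formula for arcs is no direct substitute, because the measure is defined modulo $\LL-1$, and $\LL-1$ is invertible in the ring where arc integrals converge.

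The proof given here needs neither of these two steps. Apart from Chow's lemma and resolution of singularities, its only geometric input is the Bia{\l}ynicki-Birula decomposition.

\subsubsection*{Measure and integral}

Let $X$ be a variety, possibly singular and not proper, over an algebraically closed field of characteristic zero. An snc model $\pi\colon (X_\pi,D)\to X$ determines a retraction $r_\pi$ of the valuation space $X^\val$ onto a fan $\Sk_\pi$, whose faces $\Sk_{\pi,I}$ correspond to the strata $D_I^\circ$ of $D$. Let $a_i$ be the Mather log discrepancies of the components of $D$. The theorem \cite[Theorem~3.4]{dFL21} says that
\[
\mu_X\big(r_\pi^{-1}(S)\big)=\sum_I\,[D_I^\circ]\int_{S\cap \Sk_{\pi,I}}e^{-\sum a_ix_i}\,dx
\]
depends only on the set $r_\pi^{-1}(S)$, as an element of $(K_0(\mathrm{Var}_X)/(\LL-1))\otimes\R$. This is Theorem~\ref{t:measure} below. Its companion for integrals, \cite[Theorem~4.13]{dFL21}, is Theorem~\ref{t:integral}.

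The statement in \cite{dFL21} also allows auxiliary models whose total space is singular. For these, one coefficient in the formula needs a correction, which we explain in Section~\ref{ss:local}. We do not discuss the functorial, atomic or nontrivially valued variants of the theory.

\subsubsection*{Counting orbits}

In the coordinates $e^{-x_i}$, the measure on a skeleton is determined by its moments. These are the stringy classes $\sum_I[D_I^\circ]/\prod_{i\in I}(a_i+m_i)$, so it suffices to compare stringy classes on two models. We place the two models at the two ends of a smooth variety with a $\Gm$-action. Every nontrivial orbit leaves one fixed point and arrives at another. Counting the orbits in these two ways shows that the tangent weights, summed over the fixed locus, add up to zero. An invariant volume form shows that, once the boundary divisor is taken into account, only the two ends contribute to this sum. Their contributions are the two stringy classes, with opposite signs.

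\subsubsection*{Related work}

The invariance of stringy classes (Proposition~\ref{p:invariance}) is a known statement. For Euler characteristics it goes back to \cite{DL92,Bat99}. A version in Chow groups is proved in \cite{Alu05} by weak factorization, and the version used here follows from \cite{dFL21}.

The variety with two ends is a birational cobordism in the sense of W{\l}odarczyk \cite{Wlo00}, who built on work of Morelli, and we construct it as in \cite[Section~2]{AKMW02}. It is the starting point of the proofs of weak factorization. Their hard parts, namely torification and the factorization of toroidal maps, play no role here. Lemma~\ref{l:weights} is a motivic form of an identity of Hattori \cite{Hat85} for circle actions with isolated fixed points. Comparing two ends by localization is familiar from wall-crossing on Thaddeus's master spaces \cite{Tha96}. Liu \cite{Liu24} treats elliptic genera in this way when the normal weights are $\pm1$. In \cite{Pre26}, a circle action is used to treat elliptic classes under one smooth blow-up, after reduction to that case by factorization. We know of no earlier proof of Proposition~\ref{p:invariance} by a direct count on a cobordism.

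\section{Preliminaries on models and skeleta}

The ground field $k$ is algebraically closed of characteristic zero and carries the trivial norm. The definitions of the ring, the models and the skeleta are those of \cite{dFL21}. No result of that paper is used.

\subsection{Motivic ring}

For a variety $Y$, let $\MR_Y:=(K_0(\mathrm{Var}_Y)/(\LL-1))\otimes_\Z\R$, where $\LL=[\A^1_Y]$. A morphism $\alpha\colon Y'\to Y$ induces $\alpha_*$ by composition and $\alpha^*$ by fiber product, and $\alpha_*(\alpha^*\xi\cdot\xi')=\xi\cdot\alpha_*\xi'$. If $g$ is a real constructible function on a separated $Y$-scheme $V$ of finite type, we put
\[
[V,g]_Y:=\sum_{c\in\R}c\,[g^{-1}(c)]_Y\in\MR_Y.
\]
This expression is linear in $g$.

For a simple normal crossing (snc) divisor $\sum D_i$ on a smooth variety $Y$, write $D_I=\bigcap_{i\in I}D_i$ and $D_I^\circ=D_I\setminus\bigcup_{j\notin I}D_j$, with $D_\emptyset=Y$. To an effective divisor $G=\sum(a_i-1)D_i$ we attach the function $\rho_G(p):=\prod_{D_i\ni p}a_i^{-1}$, which depends only on $G$. The \emph{stringy class} of $G$ is
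\[
[Y,\rho_G]_Y=\sum_I\frac{[D_I^\circ]_Y}{\prod_{i\in I}a_i}.
\]

\subsection{Skeleta}
\label{ss:skeleta}

An \emph{snc model} over a variety $X$ consists of a resolution $\pi\colon X_\pi\to X$ that dominates the Nash blow-up and an snc divisor $D=\sum_{i=1}^sD_i$ that contains the exceptional locus and whose nonempty strata $D_I$ are irreducible. The Jacobian ideal of $\pi$ defines an effective divisor $\widehat K_\pi=\sum(a_i-1)D_i$.

We write $\pi'\ge\pi$ if $\alpha=\pi^{-1}\circ\pi'$ is a morphism and $\alpha^{-1}(D)\subset D'$. By resolution of singularities, any two snc models are dominated by a third. The chain rule gives
\begin{equation}
\label{eq:chain}
\widehat K_{\pi'}=K_{X_{\pi'}/X_\pi}+\alpha^*\widehat K_\pi.
\end{equation}

Let $X^\val$ be the set of real valuations of $k(X)$ that are trivial on $k$ and have a center on $X$. The \emph{skeleton} $\Sk_\pi\subset X^\val$ consists of the valuations that are monomial with respect to $D$; see \cite{JM12}. The coordinates $x_i=v(D_i)$ identify it with the disjoint union of the \emph{faces}
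\[
\Sk_{\pi,I}=\R_{>0}^I\subset\R_{\ge0}^s,\qquad D_I\ne\emptyset.
\]
The retraction $r_\pi\colon X^\val\to\Sk_\pi$ sends $v$ to the point with coordinates $v(D_i)$. If $\pi'\ge\pi$ and $\alpha^*D_i=\sum_jN_{ij}D'_j$, then the restriction $r_{\pi'\pi}$ of $r_\pi$ to $\Sk_{\pi'}$ is the linear map $x_i=\sum_jN_{ij}x'_j$, and $r_\pi=r_{\pi'\pi}\circ r_{\pi'}$.

By \eqref{eq:chain} and \cite[Proposition~5.1]{JM12}, the functions $\sum a_ix_i$ on the various skeleta are restrictions of a single function $\widehat A_X$. Each face carries the finite measure
\[
\nu_{\pi,I}:=e^{-\widehat A_X}\prod_{i\in I}dx_i,
\]
which we regard as a measure on $\Sk_\pi$. For $I=\emptyset$ it is the unit mass at the vertex $0$.

\begin{definition}
A \emph{potential face} of $\Sk_\pi$ is a face of some $\Sk_{\pi'}$, with $\pi'\ge\pi$, that is contained in $\Sk_\pi$. A subset of $\Sk_\pi$, or a function on it, is \emph{measurable} if it is Lebesgue measurable on each potential face. A function is \emph{integrable} if it is integrable on each potential face for the measure of that face.
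\end{definition}

By a \emph{cone} we mean a relatively open rational polyhedral cone $C$ contained in a face. We let $\nu_C$ be $e^{-\widehat A_X}$ times a Lebesgue measure on $C$, normalized in any way. Potential faces are cones. Conversely, every cone is a finite union of potential faces: it is a union of faces of a regular subdivision of the fan, and such a subdivision is the skeleton of a toroidal modification of $(X_\pi,D)$ \cite[Chapter~II, \S2]{KKMS73}. Measurability and integrability can therefore be tested on cones.

\subsection{Three standard results}

Let $\T=\Gm$. An eigenvector has \emph{weight} $w$ if $\lambda\in\T$ multiplies it by $\lambda^w$. We use the following facts.

\begin{enumerate}
\item[(A)] \emph{Chow's lemma} \cite[Tags 081T and 080B]{Sta}. Every proper birational morphism of varieties $Y'\to Y$ is dominated by the blow-up of a nonzero ideal on $Y$. A composition of blow-ups is a blow-up.

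\item[(B)] \emph{Equivariant resolution} (for instance \cite[Theorems 1.1.3, 1.1.6 and 1.1.13]{Tem18}). A $\T$-variety can be made smooth by equivariant blow-ups over its singular locus. Given an invariant divisor $K$ on a smooth $\T$-variety, the preimage of $\Supp K$ can be made snc by equivariant smooth blow-ups over the locus where $\Supp K$ is not snc.

\item[(C)] \emph{The Bia{\l}ynicki-Birula decomposition} (\cite[Theorem~4.1]{BB73} together with \cite{Sum74}; see also \cite[Theorem~1.5]{JS19}). Let $V$ be a smooth $\T$-variety and $F$ a connected component of the fixed locus $V^\T$. The points $v$ for which $\lim_{\lambda\to0}\lambda v$ exists and lies in $F$ form a locally closed subvariety. Zariski locally over $F$, it is equivariantly isomorphic to the product of $F$ with the part of positive weight of $T_pV$, for $p\in F$. The same holds for $\lambda\to\infty$ and negative weights.
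\end{enumerate}

\section{Weights and stringy classes}

This section contains all of the geometry in the proof.

\subsection{The sum of the weights}

For a fixed point $p$ of a smooth $\T$-variety $V$, let $\kappa_V(p)$ be the sum of the weights of $T_pV$. The function $\kappa_V$ is locally constant on $V^\T$.

\begin{lemma}
\label{l:weights}
If $V$ is a smooth $\T$-variety with a proper invariant morphism to a variety $Y$, then $[V^\T,\kappa_V]_Y=0$.
\end{lemma}

\begin{proof}
For $m\ge1$, let $O_m$ be $\Gm$ with $\lambda$ acting as multiplication by $\lambda^m$. Call an invariant locally closed subset of $V$ a \emph{block} if it is equivariantly isomorphic to some $Q\times O_m$, with trivial action on $Q$. The block determines $m$, the order of its stabilizers, and the $Y$-scheme $Q$, its quotient. Define its \emph{mass} to be $m[Q]_Y$. Invariant locally closed subsets of a block are blocks, and mass is additive on finite partitions. Passing to a common refinement, we see that all finite partitions of $V\setminus V^\T$ into blocks have the same total mass.

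By properness, every point has a limit as $\lambda\to0$. So (C) partitions $V$ into sets $B\times\A^d$, where the sets $B$ partition $V^\T$ and $\T$ acts diagonally on $\A^d$ with the positive tangent weights $w_1,\dots,w_d$ along $B$. Cut $\A^d\setminus\{0\}$ into coordinate tori. After a monomial change of coordinates, such a torus of dimension $e$ is $\Gm^{e-1}\times O_m$, where $m$ is the greatest common divisor of its weights. Its product with $B$ is a block of mass $m(\LL-1)^{e-1}[B]_Y$. This is zero if $e\ge2$, and it is $w_i[B]_Y$ for the $i$-th axis. The total mass is thus $[V^\T,\kappa^+]_Y$, where $\kappa^+$ is the sum of the positive weights.

Using limits as $\lambda\to\infty$ instead, the total mass is $[V^\T,\kappa^-]_Y$, where $\kappa^-$ is the sum of the absolute values of the negative weights. Since $\kappa_V=\kappa^+-\kappa^-$, the lemma follows.
\end{proof}

For a smooth invariant prime divisor $E\subset V$ and $p\in V^\T$, let $w_E(p)$ be the weight of the normal line to $E$ at $p$, or $0$ if $p\notin E$. Extend this notation linearly to invariant divisors with snc support.

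\begin{corollary}
\label{c:weights}
With $V\to Y$ as above, let $H$ be an effective invariant divisor with snc support. Then $[V^\T,(\kappa_V+w_H)\rho_H]_Y=0$.
\end{corollary}

\begin{proof}
We expand in closed strata, as in \cite[\S3.4]{Alu05}. Write $H=\sum(a_j-1)H_j$ and put $c_J=\prod_{j\in J}(a_j^{-1}-1)$. Lemma~\ref{l:weights}, applied to the components of $H_J$, gives
\[
\Big[H_J^\T,\ \kappa_V-\sum_{j\in J}w_{H_j}\Big]_Y=0.
\]
Multiply by $c_J$ and sum over all $J$, including $J=\emptyset$. The result is the assertion, because at a point $p$ we have
\[
\sum_{J:\,p\in H_J}c_J=\rho_H(p),
\qquad\text{and}\qquad
\sum_{J\ni j:\,p\in H_J}c_J=(1-a_j)\rho_H(p)\quad\text{if }p\in H_j.\qedhere
\]
\end{proof}

\subsection{Invariance of stringy classes}

\begin{proposition}
\label{p:invariance}
Let $\alpha\colon Y'\to Y$ be a proper birational morphism of smooth varieties, $G$ an effective divisor on $Y$, and $G'=K_{Y'/Y}+\alpha^*G$. If $G$ and $G'$ have snc support, then
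\[
[Y',\rho_{G'}]_Y=[Y,\rho_G]_Y.
\]
\end{proposition}

\begin{proof}
By (A) and resolution of singularities, some log resolution $Y''$ of $(Y',G')$ is the blow-up of an ideal on $Y$. It is then also the blow-up of the inverse image of that ideal on $Y'$. It suffices to treat $Y''\to Y$ and $Y''\to Y'$, so we may assume that $\alpha$ is the blow-up of an ideal $\fa$.

Let $\T$ scale the coordinate $t$ on $\PP^1$, and let $P$ be the blow-up of $Y\times\PP^1$ along the subscheme $V(\fa)\times\{0\}$. The strict transforms $Y_0\cong Y'$ of $Y\times\{0\}$ and $Y_\infty\cong Y$ of $Y\times\{\infty\}$ are disjoint and pointwise fixed. Locally on $Y$, choose a top-degree form $\eta$ with divisor $G$, and consider the invariant form
\[
\omega=\eta\wedge\frac{dt}{t}.
\]
As $\eta$ is unique up to a unit, $\omega$ has a globally defined divisor $K$ on any smooth variety mapping birationally to $Y\times\PP^1$.

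Near $Y_\infty$, the variety $P$ is $Y\times\A^1$ with coordinate $1/t$, and $K=G\times\A^1-Y_\infty$. Over an affine open set $\Spec A\subset Y$, a neighborhood of $Y_0$ is covered by the charts
\[
\Spec A[\fa/f][u],\qquad 0\ne f\in\fa,\quad u=t/f.
\]
Each is the product of a chart of $Y'$ with $\A^1$. On it $Y_0=\{u=0\}$, and $\omega=\alpha^*\eta\wedge du/u$ because $\eta\wedge df=0$. Hence $K=G'\times\A^1-Y_0$ there. In particular, near $Y_0\cup Y_\infty$ the variety $P$ is smooth and $K$ has snc support. The normal weights of $Y_0$ and $Y_\infty$ are $1$ and $-1$.

By (B), there is an equivariant resolution $W\to P$ that is an isomorphism near $Y_0\cup Y_\infty$ and on which $K$ has snc support. It is proper over $Y$. On $W$, put
\[
H:=K+Y_0+Y_\infty.
\]
This divisor is effective. Indeed, along a prime divisor $E\ne Y_0,Y_\infty$, the form $\omega$ has at most a simple pole, with residue $\pm\operatorname{ord}_E(t)\,\eta|_E$. If $\operatorname{ord}_E(t)\ne0$, then $E$ maps into a proper closed subset of $Y\times\{0\}$ or of $Y\times\{\infty\}$, so $\eta|_E=0$. The residue therefore always vanishes.

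Near a fixed point, $\omega$ is an invariant generator of the line bundle $(\det\Omega^1_W)(-K)$. Its fiber at that point thus has weight zero, which means that $\kappa_W+w_K=0$. Consequently
\[
\kappa_W+w_H=w_{Y_0}+w_{Y_\infty}=1_{Y_0}-1_{Y_\infty}\quad\text{on }W^\T,
\]
and Corollary~\ref{c:weights} gives $[Y_0,\rho_H]_Y=[Y_\infty,\rho_H]_Y$. By the local descriptions of $K$, the function $\rho_H$ restricts to $\rho_{G'}$ on $Y_0$ and to $\rho_G$ on $Y_\infty$.
\end{proof}

\section{Motivic measure}

\subsection{The measure}

Let $X$ be any variety over $k$. Denote by $\Sigma(X^\val)$ the collection of sets $r_\pi^{-1}(S)$, where $\pi$ is an snc model and $S\subset\Sk_\pi$ is measurable.

\begin{theorem}[de Fernex--Lau]
\label{t:measure}
The collection $\Sigma(X^\val)$ is a Boolean algebra, and there is a finitely additive function $\mu_X\colon\Sigma(X^\val)\to\MR_X$ such that
\begin{equation}
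\label{eq:measure}
\mu_X\big(r_\pi^{-1}(S)\big)=\sum_I\,[D_I^\circ]_X\;\nu_{\pi,I}(S)
\end{equation}
for every snc model $\pi$ and every measurable set $S\subset\Sk_\pi$.
\end{theorem}

\subsection{Proof of Theorem~\ref{t:measure}}

We first compare a model with one that dominates it.

\begin{lemma}
\label{l:push}
Let $\pi'\ge\pi$ be snc models and $r=r_{\pi'\pi}$. If $S\subset\Sk_\pi$ is measurable, then so is $r^{-1}(S)$, and in $\MR_{X_\pi}$ we have
\begin{equation}
\label{eq:push}
\sum_J\,[D'^{\circ}_J]\;\nu_{\pi',J}\big(r^{-1}(S)\big)=\sum_I\,[D_I^\circ]\;\nu_{\pi,I}(S).
\end{equation}
\end{lemma}

\begin{proof}
The map $r$ sends each cone of $\Sk_{\pi'}$ linearly onto a cone of $\Sk_\pi$. Under a linear surjection, preimages of Borel sets are Borel and preimages of null sets are null. Hence $r^{-1}(S)$ is measurable.

For each of the finitely many cones $C$ that are faces of $\Sk_\pi$ or images of faces of $\Sk_{\pi'}$, choose a Borel subset of $S\cap C$ of full $\nu_C$-measure. Replacing $S$ by the union of these subsets changes no term of \eqref{eq:push}. We may thus assume that $S$ is Borel.

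Apply any linear form $\MR_{X_\pi}\to\R$ to \eqref{eq:push}. The two sides become finite signed Borel measures on $\Sk_\pi$, which we embed in $[0,1]^s$ by the coordinates $e^{-x_i}$. By the Weierstrass approximation theorem, it suffices to show that they give the same integral to each monomial $e^{-\sum m_ix_i}$ with $m_i\in\Z_{\ge0}$.

Put $M=\sum m_iD_i$. The monomial is the function $v\mapsto e^{-v(M)}$, and its composition with $r$ is $v\mapsto e^{-v(\alpha^*M)}$. Since $\int_0^\infty e^{-ax}dx=1/a$, the two integrals are the values of the linear form on
\[
\big[X_{\pi'},\,\rho_{\widehat K_{\pi'}+\alpha^*M}\big]_{X_\pi}
\qquad\text{and}\qquad
\big[X_\pi,\,\rho_{\widehat K_\pi+M}\big]_{X_\pi}.
\]
These classes are equal by \eqref{eq:chain} and Proposition~\ref{p:invariance}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:measure}]
Suppose that $U=r_{\pi_1}^{-1}(S_1)=r_{\pi_2}^{-1}(S_2)$, and choose $\pi'\ge\pi_1,\pi_2$. Then $r_{\pi'\pi_1}^{-1}(S_1)=U\cap\Sk_{\pi'}=r_{\pi'\pi_2}^{-1}(S_2)$. By Lemma~\ref{l:push}, pushed forward to $X$, the values that \eqref{eq:measure} assigns to $U$ on $\pi_1$ and on $\pi_2$ both equal its value on $\pi'$. So $\mu_X$ is well defined. The lemma also shows that any finitely many members of $\Sigma(X^\val)$ come from measurable subsets of a single skeleton. This gives the remaining assertions.
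\end{proof}

\subsection{Local snc models}
\label{ss:local}

A \emph{local snc model} in \cite{dFL21} is a proper birational morphism $\pi\colon X_\pi\to X$ with a divisor $D$ satisfying the following condition. There is an open cover $X=X_1\cup X_2$ such that $D$ lies over $X_1$, the pair is an snc model over $X_1$, and $\pi$ is an isomorphism over $X_2$. Skeleta and measurable sets are defined as before.

If $X_\pi$ is smooth, this is just an snc model. The proof in \cite{dFL21} begins by resolving $X_\pi$. That step can change the mass of the vertex, so \eqref{eq:measure} cannot hold literally for all singular $X_\pi$.

\begin{example}
Let $X$ be a curve whose only singularity is a node $p$. On the identity model with $D=0$, the formula gives $X^\val$ the mass $[X]$. On the normalization, with $D$ the two points over $p$, we have $a_1=a_2=1$ and the formula gives $[X]+[p]$. These two classes have different Euler characteristics.
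\end{example}

The next statement shows that the vertex is the only exception, and that local models give no new measurable sets.

\begin{proposition}
Let $\pi$ be a local snc model and $S\subset\Sk_\pi$ a measurable set. Then $r_\pi^{-1}(S)\in\Sigma(X^\val)$, and \eqref{eq:measure} holds once the coefficient $[D_\emptyset^\circ]_X$ is replaced by $\mu_X(r_\pi^{-1}(0))$.
\end{proposition}

\begin{proof}
Choose an snc model $\pi'\ge\pi$. As $X_\pi$ is smooth along $D$, the discussion of cones in Section~\ref{ss:skeleta} still applies, and $r_{\pi'\pi}^{-1}(S)$ is measurable as in Lemma~\ref{l:push}. For the formula, additivity lets us assume that $0\notin S$. Every face of $\Sk_{\pi'}$ meeting $r_{\pi'\pi}^{-1}(S)$ then has its stratum over $D$, hence over $X_1$. The formula follows from Lemma~\ref{l:push} for the variety $X_1$, pushed forward to $X$.
\end{proof}

\section{Motivic integration}

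We now deduce that the integral is well defined. The only additional point is that integrable functions remain integrable on higher models.

\subsection{Integrability}

\begin{lemma}
\label{l:integrable}
Let $\pi'\ge\pi$ be snc models and $r=r_{\pi'\pi}$. If $\phi$ is integrable on $\Sk_\pi$, then $\phi\circ r$ is integrable on $\Sk_{\pi'}$.
\end{lemma}

\begin{proof}
Potential faces are faces of higher models, so it is enough to consider a face $\Sk_{\pi',J}$. Let $C$ be its image. We show that $r_*\nu_{\pi',J}$ is at most a constant times $\nu_C$.

On this face, $\widehat A_X=\widehat A_X\circ r+\sum_{j\in J}b_jx'_j$. By \eqref{eq:chain}, $b_j$ is the coefficient of $D'_j$ in $K_{X_{\pi'}/X_\pi}+D'-\alpha^*D$, which is the divisor of the determinant of
\[
\alpha^*\Omega^1_{X_\pi}(\log D)\to\Omega^1_{X_{\pi'}}(\log D').
\]
Thus $b_j\ge0$. If $J_0=\{j\in J\mid b_j=0\}$, this map is invertible at the generic point of $D'_{J_0}$. Taking residues there shows that the vectors $(N_{ij})_i$, for $j\in J_0$, are linearly independent. Enlarge $J_0$ to a set $J_1\subset J$ indexing a basis of the span of $C$.

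When the coordinates outside $J_1$ are fixed, $r$ is an affine injection of $\R_{>0}^{J_1}$ into $C$ whose linear part does not depend on them. Fubini's theorem gives the required bound, because $\int_0^\infty e^{-b_jx}dx<\infty$ for $j\in J\setminus J_1$.
\end{proof}

\subsection{The integral}

Let $\IF_\pi$ be the space of integrable functions on $\Sk_\pi$, modulo those vanishing almost everywhere on every potential face. Let $\mathrm F^\circ_\pi$ be the ring generated by the characteristic functions of the faces. It acts on $\MR_{X_\pi}$ through $1_{\Sk_{\pi,I}}\mapsto[D_I^\circ]$.

\begin{definition}
An \emph{integrable motivic function} is an element of
\[
\varinjlim_\pi\big(\MR_{X_\pi}\otimes_{\mathrm F_\pi^\circ}\IF_\pi\big),
\]
where the transition maps are $\xi\otimes\phi\mapsto\alpha^*\xi\otimes(\phi\circ r_{\pi'\pi})$. The limit is taken over snc models, which are cofinal among local snc models.
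\end{definition}

\begin{theorem}[de Fernex--Lau]
\label{t:integral}
Let $f$ be an integrable motivic function, represented on an snc model $\pi$ by $\sum_l[V_l]\otimes\phi_l$. Then
\[
\int_{X^\val}f\,d\mu_X:=\sum_l\sum_I\,[V_l\times_{X_\pi}D_I^\circ]_X\int\phi_l\,d\nu_{\pi,I}
\]
depends only on $f$.
\end{theorem}

\begin{proof}
Put $\mathcal I_\pi(\phi)=\sum_I[D_I^\circ]\int\phi\,d\nu_{\pi,I}\in\MR_{X_\pi}$. The formula sends $\xi\otimes\phi$ to $\pi_*(\xi\cdot\mathcal I_\pi(\phi))$. It is well defined on the tensor product because $\mathcal I_\pi(1_{\Sk_{\pi,I}}\phi)=[D_I^\circ]\cdot\mathcal I_\pi(\phi)$.

Let $\pi'\ge\pi$ and $r=r_{\pi'\pi}$. Lemma~\ref{l:push} says that $\alpha_*\mathcal I_{\pi'}(\phi\circ r)=\mathcal I_\pi(\phi)$ for simple functions $\phi$. By Lemma~\ref{l:integrable} and dominated convergence, in the finite-dimensional span of the classes of the strata, the same holds for all integrable $\phi$. The projection formula now gives
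\[
\pi'_*\big(\alpha^*\xi\cdot\mathcal I_{\pi'}(\phi\circ r)\big)=\pi_*\big(\xi\cdot\mathcal I_\pi(\phi)\big),
\]
so the integral is compatible with the transition maps.
\end{proof}

\end{document}
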